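\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\clsp}{\overline{span}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\tx}{\mathcal T_X}

\begin{document}

\title[The Fowler--Raeburn uniqueness theorem]
{A short proof of the Fowler--Raeburn uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fowler and Raeburn gave a spatial criterion for a representation of the
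Toeplitz algebra of a direct sum of Hilbert bimodules to be faithful. We prove
their theorem, in its full generality, using the unilateral shift and one
compression estimate. The proof needs no gauge action, no conditional
expectation and no analysis of a core.
\end{abstract}
\maketitle

Coburn showed that all non-unitary isometries generate the same
$C^*$-algebra \cite{coburn}, and Cuntz proved the corresponding result for
infinite sequences of isometries with orthogonal ranges \cite{cuntz}. Both
algebras are examples of the Toeplitz algebra $\tx$ which Pimsner associated to
a Hilbert bimodule $X$ over a $C^*$-algebra $A$ \cite{pimsner}, and both results
are contained in the main theorem of Fowler and Raeburn
\cite[Theorem~3.1]{fr}. That theorem concerns a direct sum
$X=\bigoplus_\lambda X^\lambda$. It says that a representation of $\tx$ is
faithful provided $A$ still acts faithfully after the ranges of any finitely
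many summands have been removed, and that this condition is necessary when $A$
acts compactly on each summand. Our purpose is to give a short and
self-contained proof.

The original proof has two stages. The case of one summand
\cite[Theorem~2.1]{fr} is settled by averaging over the gauge action, computing
norms in the fixed-point algebra, or core, and implementing the expectation
spatially. This programme is then repeated for a finer expectation, which comes
from a grading by a free group. The extensions to product systems in
\cite{fowler,fletcher,kl} also work with an expectation onto a core. Carlsen,
Kwa\'sniewski and Ortega obtained a sharper criterion, as a special case of a
uniqueness theorem for relative Cuntz--Pimsner algebras
\cite[Theorem~9.1]{cko}. The shortest route we can assemble from the literature
uses the Wold decomposition of Muhly and Solel \cite{ms} to find a Fock
representation of each finite sum inside the given representation, and then
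uses Katsura's gauge-invariant uniqueness theorem \cite[Theorem~6.2]{katsura} to
see that Fock representations are faithful. Even with Kakariadis's short proof
of the latter theorem \cite{kak} (see also \cite{frei}), this route needs the
gauge action and its expectation, the compact operators on every tensor power
of $X$, and an induction through a filtration of the core.

Our argument uses none of these. In any representation, call the vectors
orthogonal to the range of $X$ \emph{vacuum vectors}. Compressing a polynomial
in the generators of $\tx$ to the vacuum vectors leaves only its constant term,
which belongs to $A$. A representation which satisfies the hypothesis of Fowler
and Raeburn controls the norm of this term, so its kernel annihilates the
vacuum vectors of \emph{every} representation (Lemma~\ref{lemma:compress}).
Since the kernel is an ideal, it also annihilates the subspace which these
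vectors generate. It remains to find one faithful representation which is
generated by its vacuum vectors, and we get one by tensoring an arbitrary
faithful representation with the unilateral shift
(Proposition~\ref{prop:shift}).

The separate ingredients are familiar. Tensoring with the shift is a semigroup
version of Fell's absorption trick (see, for example, \cite{katsoulis}), and we
undo it with the usual F{\o}lner vectors. The induction in
Proposition~\ref{prop:shift} is the one behind the Wold decomposition
\cite{ms}, and the reduction of words in Lemma~\ref{lemma:compress} goes back
to \cite{cuntz} and \cite[Lemma~3.1]{pimsner}. Our proof of the converse, which
is the easier half of the theorem, is essentially that of \cite{fr}. What
appears to be new is the observation that these ingredients suffice.

We construct the representations we need in Section~\ref{sec:reps}, and prove
the theorem in Section~\ref{sec:faithful}. In the last section we show that a
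small change in the argument gives the criterion of \cite{cko}. Apart from
elementary $C^*$-algebra theory, the only result we quote is the construction of
induced representations, and the proof of faithfulness does not use it.

\section{Toeplitz representations and vacuum vectors}\label{sec:reps}

Throughout, $X$ is a \emph{Hilbert bimodule} over a $C^*$-algebra $A$: a right
Hilbert $A$-module with a left action $a\cdot x=\phi(a)x$ given by a
homomorphism $\phi$ from $A$ to the algebra $\Ll(X)$ of adjointable operators.
We make no further assumptions on $A$, $X$ or $\phi$. An operator on $X$ is
\emph{compact} if it lies in the closed span of the operators
$\Theta_{x,y}:z\mapsto x\cdot\ip yz_A$.

A \emph{Toeplitz representation} of $X$ is a pair $(\psi,\pi)$, where $\psi$ is
a linear map on $X$ and $\pi$ is a homomorphism on $A$, both with values in the
same $C^*$-algebra, and
\begin{equation}\label{eq:relations}
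\begin{gathered}
\psi(x\cdot a)=\psi(x)\pi(a),\qquad \psi(a\cdot x)=\pi(a)\psi(x),\\
\psi(x)^*\psi(y)=\pi(\ip xy_A)
\end{gathered}
\end{equation}
for all $x,y\in X$ and $a\in A$. The last relation gives
$\norm{\psi(x)}\le\norm x$, so there is a universal $C^*$-algebra for these
relations, the \emph{Toeplitz algebra} $\tx$. By definition, it is generated by
a Toeplitz representation $(i_X,i_A)$, and every Toeplitz representation
$(\psi,\pi)$ gives a homomorphism $\psi\times\pi$ on $\tx$ which takes $i_X(x)$
to $\psi(x)$ and $i_A(a)$ to $\pi(a)$. We call the elements $i_A(a)$, $i_X(x)$
and $i_X(x)^*$ \emph{letters}, and nonempty products of letters \emph{words}.
The finite sums of words form a dense $*$-subalgebra of $\tx$.

Representations on Hilbert space are allowed to be degenerate. The \emph{vacuum
space} of a Toeplitz representation $(\psi,\pi)$ on $\Hh$ is
$(\psi(X)\Hh)^\perp$. It can be zero even when $\psi\times\pi$ is faithful, but
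there is always a faithful representation which is generated by its vacuum
space.

\begin{prop}\label{prop:shift}
Every Hilbert bimodule $X$ has a Toeplitz representation $(\mu,\sigma)$ on a
Hilbert space $\Kk$ such that

\textup{(1)} $\mu\times\sigma$ is faithful on $\tx$; and

\textup{(2)} the only closed subspace of $\Kk$ which contains
$(\mu(X)\Kk)^\perp$ and is invariant for $\mu(X)$ is $\Kk$ itself.
\end{prop}

\begin{proof}
Realise $\tx$ as a $C^*$-algebra of operators on a Hilbert space $\Hh$. Let
$\{e_n:n\ge0\}$ be the usual basis for $\ell^2(\NN)$, let $S$ be the shift
$e_n\mapsto e_{n+1}$, and put
\[
\Kk:=\Hh\otimes\ell^2(\NN),\qquad \mu(x):=i_X(x)\otimes S,\qquad
\sigma(a):=i_A(a)\otimes1.
\]
Since $S^*S=1$, the pair $(\mu,\sigma)$ satisfies \eqref{eq:relations}.

(1) The unit vectors $\xi_n:=n^{-1/2}(e_0+\dots+e_{n-1})$ satisfy
$\norm{S\xi_n-\xi_n}\to0$ and $\norm{S^*\xi_n-\xi_n}\to0$. Hence
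$\norm{W\xi_n-\xi_n}\to0$ whenever $W$ is a product, possibly empty, of copies
of $S$ and $S^*$. For each word $w$ we have $\mu\times\sigma(w)=w\otimes W$ for
such a product $W$, so the isometries $V_n:h\mapsto h\otimes\xi_n$ satisfy
\[
V_n^*\big(\mu\times\sigma(w)\big)V_n=(W\xi_n\mid\xi_n)\,w\to w
\]
in norm. Thus $\norm b\le\norm{\mu\times\sigma(b)}$ for every finite sum $b$ of
words, and by continuity for every $b\in\tx$.

(2) Let $\Mm$ be such a subspace. The space $\Hh\otimes e_0$ is orthogonal to
$\mu(X)\Kk$, and so lies in $\Mm$. Suppose that $\Hh\otimes e_n\subset\Mm$. Then
$\Mm$ contains
\[
\mu(X)(\Hh\otimes e_n)=(i_X(X)\Hh)\otimes e_{n+1}.
\]
It also contains $(i_X(X)\Hh)^\perp\otimes e_{n+1}$, which is orthogonal to
$\mu(X)\Kk$. Hence $\Hh\otimes e_{n+1}\subset\Mm$, and by induction $\Mm=\Kk$.
\end{proof}

For the converse in our theorem we shall need a representation in which $A$ acts
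faithfully on the vacuum space. To build it we recall Rieffel's induction process
(see \cite[Chapter~4]{lance}). If $Y$ is a right Hilbert $A$-module and $\pi$ is
a representation of $A$ on $\Hh$, then
\begin{equation}\label{eq:induced}
(x\otimes h\mid y\otimes k):=(\pi(\ip yx_A)h\mid k)
\end{equation}
defines a positive semidefinite form on the algebraic tensor product of $Y$ and
$\Hh$. In the Hausdorff completion $Y\otimes_A\Hh$ we have
$(y\cdot a)\otimes h=y\otimes\pi(a)h$, and the formula
$(R\otimes1)(y\otimes h):=Ry\otimes h$ defines a representation
$R\mapsto R\otimes1$ of the $C^*$-algebra $\Ll(Y)$. In particular,
$\norm{R\otimes1}\le\norm R$.

\begin{example}[The Fock representation \cite{pimsner,fr}]\label{example:Fock}
Fix a faithful representation $\pi_0$ of $A$ on $\Hh_0$. Given a representation
$\pi_n$ on $\Hh_n$, put $\Hh_{n+1}:=X\otimes_A\Hh_n$ and
$\pi_{n+1}(a):=\phi(a)\otimes1$. On $\bigoplus_{n\ge0}\Hh_n$, define
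$\pi_\infty:=\bigoplus_n\pi_n$ and
\[
T(x)h:=x\otimes h\in\Hh_{n+1}\quad\text{for }h\in\Hh_n.
\]
By \eqref{eq:induced}, each $T(x)$ is bounded and
$T(y)^*T(x)=\pi_\infty(\ip yx_A)$. The other two relations in
\eqref{eq:relations} say that $(x\cdot a)\otimes h=x\otimes\pi_n(a)h$ and
$(a\cdot x)\otimes h=\pi_{n+1}(a)(x\otimes h)$. Thus $(T,\pi_\infty)$ is a
Toeplitz representation, and its vacuum space is $\Hh_0$.
\end{example}

\section{Faithful representations of direct sums}\label{sec:faithful}

Let $X=\bigoplus_{\lambda\in\Lambda}X^\lambda$ be a direct sum of Hilbert
bimodules over $A$. For each finite subset $F$ of $\Lambda$, the subspace
$X_F:=\bigoplus_{\lambda\in F}X^\lambda$ is invariant for both actions of $A$,
and the union of the $X_F$ is dense in $X$. Given a Toeplitz representation
$(\psi,\pi)$ of $X$ on $\Hh$, we write $Q_F$ for the projection onto
$(\psi(X_F)\Hh)^\perp$. It commutes with $\pi(A)$, because
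$\pi(A)\psi(X_F)\subset\psi(X_F)$. The following is \cite[Theorem~3.1]{fr};
when $\Lambda$ has one element, it is \cite[Theorem~2.1]{fr}.

\begin{theorem}[Fowler--Raeburn]\label{theorem:main}
Suppose that $(\psi,\pi)$ is a Toeplitz representation of
$X=\bigoplus_{\lambda\in\Lambda}X^\lambda$ on a Hilbert space $\Hh$.

\textup{(1)} If $\pi$ is faithful on $Q_F\Hh$ for every finite
$F\subset\Lambda$, then $\psi\times\pi$ is a faithful representation of $\tx$.

\textup{(2)} The converse of \textup{(1)} holds if the left action of $A$ on
each $X^\lambda$ is by compact operators.
\end{theorem}

The faithfulness of the Fock representation, which amounts to Pimsner's
universality theorem \cite[Theorem~3.4]{pimsner}, is not used in the proof. We
can therefore deduce it.

\begin{cor}
The representation $T\times\pi_\infty$ of Example~\textup{\ref{example:Fock}}
is faithful.
\end{cor}

\begin{proof}
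On the vacuum space, $\pi_\infty$ restricts to the faithful representation
$\pi_0$. Apply part (1) of the Theorem with one summand.
\end{proof}

The hypothesis in part (1) enters only through the following estimate.

\begin{lemma}\label{lemma:compress}
Suppose that $\pi$ is faithful on $Q_F\Hh$ for every finite $F\subset\Lambda$.
Let $(\mu,\sigma)$ be any Toeplitz representation of $X$ on a Hilbert space
$\Kk$, and let $Q$ be the projection onto $(\mu(X)\Kk)^\perp$. Then
\begin{equation}\label{eq:estimate}
\norm{Q\big(\mu\times\sigma(b)\big)Q}\le\norm{\psi\times\pi(b)}
\quad\text{for all }b\in\tx.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $b$, so we may assume that $b$ is a finite sum of
words whose letters come from $A$ and a single $X_F$. The relations
\eqref{eq:relations} and their adjoints allow us to absorb a letter from $A$
into any neighbouring letter, and to replace $i_X(y)^*i_X(x)$ by
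$i_A(\ip yx_A)$. Each such step shortens the word, and the letters still come
from $A$ and $X_F$. A word which cannot be shortened is either one letter from
$A$ or has the form
\[
i_X(x_1)\cdots i_X(x_m)\,i_X(y_1)^*\cdots i_X(y_n)^*\quad\text{with }m+n\ge1.
\]
We can therefore write
\begin{equation}\label{eq:constant}
b=i_A(a)+\sum_j w_j,
\end{equation}
where $a\in A$ and each word $w_j$ begins with a letter in $i_X(X_F)$ or ends
with a letter in $i_X(X_F)^*$.

For $x\in X_F$ we have $Q\mu(x)=0$ and $\mu(x)^*Q=0$, so compressing by $Q$
kills every $\mu\times\sigma(w_j)$. For the same reason, compressing by $Q_F$
kills every $\psi\times\pi(w_j)$. Since a faithful representation of $A$ is
isometric, we obtain
\begin{align*}
\norm{Q\big(\mu\times\sigma(b)\big)Q}
&=\norm{Q\sigma(a)Q}\le\norm a=\norm{Q_F\pi(a)Q_F}\\
&=\norm{Q_F\big(\psi\times\pi(b)\big)Q_F}\le\norm{\psi\times\pi(b)}.\qedhere
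\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(1) Let $I:=\ker(\psi\times\pi)$, take $(\mu,\sigma)$ as in
Proposition~\ref{prop:shift}, and consider the closed subspace
\[
\Mm:=\{k\in\Kk:\mu\times\sigma(b)k=0\text{ for all }b\in I\}.
\]
It is invariant for $\mu(X)$, because $b\,i_X(x)\in I$ whenever $b\in I$. It
contains the vacuum space $Q\Kk$, because for $b\in I$ the Lemma gives
\[
\norm{\mu\times\sigma(b)Q}^2=\norm{Q\big(\mu\times\sigma(b^*b)\big)Q}
\le\norm{\psi\times\pi(b^*b)}=0.
\]
Hence $\Mm=\Kk$ by Proposition~\ref{prop:shift}(2). Thus $\mu\times\sigma$
vanishes on $I$, and $I=\{0\}$ by Proposition~\ref{prop:shift}(1).

(2) Suppose that $\psi\times\pi$ is faithful, that $F$ is finite, and that
$\pi(a)Q_F=0$. Let $\epsilon>0$. The operator $\phi(a)|_{X_F}$ is a finite direct
sum of compact operators, so there are finitely many $x_j,y_j\in X_F$ such that
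$R:=\phi(a)|_{X_F}-\sum_j\Theta_{x_j,y_j}$ has norm at most $\epsilon$ in
$\Ll(X_F)$. Put
\[
b:=i_A(a)-\sum_j i_X(x_j)i_X(y_j)^*.
\]
The operator $\psi\times\pi(b)$ vanishes on $Q_F\Hh$, and by
\eqref{eq:relations} it sends $\psi(z)h$ to $\psi(Rz)h$ for $z\in X_F$ and
$h\in\Hh$. By \eqref{eq:induced}, the map $z\otimes h\mapsto\psi(z)h$ extends to
an isometry $U:X_F\otimes_A\Hh\to\Hh$ with range $(1-Q_F)\Hh$. Thus
$\psi\times\pi(b)=U(R\otimes1)U^*$, and
\[
\norm b=\norm{\psi\times\pi(b)}\le\norm R\le\epsilon.
\]
In the Fock representation each $T(y_j)^*$ vanishes on $\Hh_0$, so $b$ acts on
$\Hh_0$ as $\pi_0(a)$. Hence $\norm a=\norm{\pi_0(a)}\le\norm b\le\epsilon$.
Since $\epsilon$ was arbitrary, $a=0$.
\end{proof}

\section{Concluding remarks}

The applications of \cite[Theorem~3.1]{fr} to directed graphs and to simplicity
in \cite[\S4 and \S5]{fr} use only its statement, so they are unaffected by the
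change of proof. For example, take $A=\CC$, $\Lambda=\NN$ and every
$X^\lambda=\CC$. A sequence of isometries $S_i$ with orthogonal ranges on a
nonzero Hilbert space gives a Toeplitz representation in which
$Q_F=1-\sum_{i\in F}S_iS_i^*$ is never zero, and we recover Cuntz's uniqueness
theorem for $\Oo_\infty$.

We used the projections $Q_F$ in Lemma~\ref{lemma:compress} only to show that
the constant term in \eqref{eq:constant} satisfies
$\norm a\le\norm{\psi\times\pi(b)}$. An approximate identity can do the same
job. This gives a direct proof of the criterion of Carlsen, Kwa\'sniewski and
Ortega \cite[Theorem~9.1]{cko}, which we state in the following form. It is
Katsura's criterion \cite[Theorem~6.2]{katsura} without the assumption of a
gauge action.

\begin{prop}[Carlsen--Kwa\'sniewski--Ortega]
Let $(\psi,\pi)$ be a Toeplitz representation of a Hilbert bimodule $X$ on
$\Hh$, and let $D:=\clsp\{\psi(x)\psi(y)^*:x,y\in X\}$. Then $\psi\times\pi$ is
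faithful if and only if $\pi^{-1}(D)=\{0\}$.
\end{prop}

\begin{proof}
By \eqref{eq:relations}, $D$ is an ideal in the $C^*$-algebra generated by
$\pi(A)\cup D$. Suppose that $\pi^{-1}(D)=\{0\}$. Then the homomorphism
$a\mapsto\pi(a)+D$ is injective, and hence isometric. Let $(u_\nu)$ be an
approximate identity of positive contractions for $D$, and put
$q_\nu:=1-u_\nu$. Then $q_\nu\pi(a)q_\nu\in\pi(a)+D$ for $a\in A$, and for
$x\in X$ we have
\[
\norm{\psi(x)^*q_\nu}^2=\norm{q_\nu\psi(x)}^2
=\norm{q_\nu\psi(x)\psi(x)^*q_\nu}\to0.
\]
Regard $X$ as a direct sum with one summand, and write a finite sum $b$ of words
in the form \eqref{eq:constant}. Then
\[
\norm a\le\norm{q_\nu\pi(a)q_\nu}
\le\norm{\psi\times\pi(b)}+\sum_j\norm{q_\nu\big(\psi\times\pi(w_j)\big)q_\nu},
\]
and the last sum tends to $0$. Thus $\norm a\le\norm{\psi\times\pi(b)}$. This
gives \eqref{eq:estimate} as before, and the proof of
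Theorem~\ref{theorem:main}(1) shows that $\psi\times\pi$ is faithful.

Conversely, suppose that $\psi\times\pi$ is faithful and $\pi(a)\in D$. Since
$\psi\times\pi$ is isometric, $i_A(a)$ lies in
$\clsp\{i_X(x)i_X(y)^*:x,y\in X\}$. In the Fock representation every element of
this space vanishes on $\Hh_0$, so $\pi_0(a)=0$ and $a=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cko} T. M. Carlsen, B. K. Kwa\'sniewski and E. Ortega,
\emph{Topological freeness for $C^*$-correspondences},
J. Math. Anal. Appl. \textbf{473} (2019), 749--785; arXiv:1801.03142.

\bibitem{coburn} L. A. Coburn,
\emph{The $C^*$-algebra generated by an isometry},
Bull. Amer. Math. Soc. \textbf{73} (1967), 722--726.

\bibitem{cuntz} J. Cuntz,
\emph{Simple $C^*$-algebras generated by isometries},
Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{fletcher} J. Fletcher,
\emph{A uniqueness theorem for the Nica--Toeplitz algebra of a compactly aligned
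product system}, arXiv:1705.00775.

\bibitem{fowler} N. J. Fowler,
\emph{Discrete product systems of Hilbert bimodules},
Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{fr} N. J. Fowler and I. Raeburn,
\emph{The Toeplitz algebra of a Hilbert bimodule},
Indiana Univ. Math. J. \textbf{48} (1999), 155--181; arXiv:math/9806093.

\bibitem{frei} A. Frei,
\emph{Relative Cuntz--Pimsner algebras: classification of gauge-equivariant
representations: a simple and complete picture}, arXiv:2301.03083.

\bibitem{kak} E. T. A. Kakariadis,
\emph{A note on the gauge invariant uniqueness theorem for
$C^*$-correspondences}, Israel J. Math. \textbf{215} (2016), 513--521;
arXiv:1404.2569.

\bibitem{katsoulis} E. Katsoulis,
\emph{Fell's absorption principle for semigroup operator algebras},
arXiv:2302.12809.

\bibitem{katsura} T. Katsura,
\emph{On $C^*$-algebras associated with $C^*$-correspondences},
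J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{kl} B. K. Kwa\'sniewski and N. S. Larsen,
\emph{Nica--Toeplitz algebras associated with product systems over right LCM
semigroups}, arXiv:1706.04951.

\bibitem{lance} E. C. Lance,
\emph{Hilbert $C^*$-modules: a toolkit for operator algebraists},
London Math. Soc. Lecture Note Ser., vol.~210, Cambridge Univ. Press, 1995.

\bibitem{ms} P. S. Muhly and B. Solel,
\emph{Tensor algebras, induced representations, and the Wold decomposition},
Canad. J. Math. \textbf{51} (1999), 850--880.

\bibitem{pimsner} M. V. Pimsner,
\emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and
crossed products by $\mathbb Z$}, Free probability theory, Fields Inst. Commun.,
vol.~12, Amer. Math. Soc., 1997, pp.~189--212.

\end{thebibliography}

\end{document}
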